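\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\IC}{IC}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

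\title{The \(\mu\)-constant stratum of a weighted homogeneous ICIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a weighted homogeneous isolated complete intersection singularity (ICIS) of dimension at least two, we study the deformations with constant Milnor number. We prove that they are exactly the deformations of non-negative weight if the singularity is not rational, or if it stays isolated when one equation of maximal degree is omitted. This extends a theorem of Varchenko on hypersurfaces. It covers all surfaces and all singularities whose equations have the same degree.
\end{abstract}

\maketitle

\section{Introduction}

Let \(f : (\CC^{n+1}, 0) \longrightarrow (\CC, 0)\) be a weighted homogeneous polynomial with an isolated critical point. A small perturbation of \(f\) by terms of equal or higher degree does not change the Milnor number. Arnold \cite{Arn74} conjectured that these perturbations account for all the moduli of \(f\), and Varchenko \cite{Var82} proved it: the \(\mu\)-constant stratum is the linear subspace of non-negative weight in the base of the semiuniversal deformation. His proof rests on the Hodge theory of the Milnor fibration.

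\medskip

In this paper we take up the same problem for an isolated complete intersection singularity (ICIS). Let \((Z, 0) \subseteq (\CC^{n+r}, 0)\) be an ICIS defined by weighted homogeneous polynomials \(f_1, \dots, f_r\) of degrees \(d_1 \leq \dots \leq d_r\). The base of its semiuniversal deformation is a graded vector space \(T\), see Section~\ref{sec:icis}. We prove the following.

\begin{theorem} \label{thm:main}
Let \((Z, 0)\) be a weighted homogeneous ICIS of dimension \(n \geq 2\). Assume that one of the following conditions holds:
\begin{enumerate}
\item[(i)] \((Z, 0)\) is not a rational singularity;
\item[(ii)] the scheme \(f_1 = \dots = f_{r-1} = 0\) is smooth outside the origin.
\end{enumerate}
Then the reduced \(\mu\)-constant stratum of \((Z, 0)\) is the subspace \(T_{\geq 0}\) of non-negative weight.
\end{theorem}

The inclusion of \(T_{\geq 0}\) in the stratum is classical, see \cite{GH78, Dam88}. For the converse with \(r \geq 2\), the closest results we know are those of Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite{NOT18}, who deform a single function on a fixed weighted homogeneous variety, and the theory of Wahl \cite{Wah76} and Laufer \cite{Lau83}, which concerns surfaces with constant resolution graph. Varchenko's proof does not carry over, because an ICIS has no preferred smoothing. The spectrum of Ebeling and Steenbrink \cite{ES98} involves the total space of a smoothing, and the Milnor number of this space can jump in a \(\mu\)-constant family. This happens in Henry's example \((xy - sz,\ x^{15} + y^{10} + z^6)\), see \cite{BG80}.

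\begin{corollary} \label{cor:main}
Let \((Z, 0)\) be a weighted homogeneous ICIS. Assume that \(n = 2\), or that \(n \geq 2\) and \(d_1 = \dots = d_r\). Then its reduced \(\mu\)-constant stratum is \(T_{\geq 0}\), and every \(\mu\)-constant deformation of \((Z, 0)\) over a reduced base is topologically trivial.
\end{corollary}

For hypersurfaces in \(\CC^3\), the topological triviality of arbitrary \(\mu\)-constant families is the subject of the recent preprint \cite{OAI26}.

\medskip

Theorem~\ref{thm:main} follows from a global statement. For \(G \in T\), let \(Z_G \subseteq \CC^{n+r}\) be the affine variety with equations \(f + G = 0\).

\begin{theorem} \label{thm:global}
Under the hypotheses of Theorem~\ref{thm:main}, one has \(H^n(Z_G, \CC) \neq 0\) for every non-zero \(G \in T_{<0}\).
\end{theorem}

The proof has two independent parts. If \((Z, 0)\) is not rational and \(H^n(Z_G, \CC) = 0\), we use two vanishing theorems to put a grading on the coordinate ring of \(Z_G\). If \((Z, 0)\) is rational, we use the Gauss-Manin system of the last equation on the variety defined by the others. We make no assumption on how this variety deforms, and the last equation may have many critical values on it. What replaces such an assumption is that the volume form gives a section of the kernel of the Higgs field.

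\medskip

We do not settle the problem for curves, or for the rational singularities that fail (ii). See Remark~\ref{rmk:open}.

\medskip

Sections~\ref{sec:icis} and~\ref{sec:negative} collect the facts we need on graded deformations. The non-rational case occupies Sections~\ref{sec:log} and~\ref{sec:nonrational}. The Gauss-Manin connection and its restriction to a line are studied in Sections~\ref{sec:GM} and~\ref{sec:line}, and the rational case is proved in Section~\ref{sec:rational}. Section~\ref{sec:stratum} contains the proofs of the results stated above.

\section{Weighted homogeneous complete intersections} \label{sec:icis}

Let \(N = n + r\) with \(n \geq 2\), and grade \(P = \CC[x_1, \dots, x_N]\) by positive integers \(\deg x_j = w_j\) with greatest common divisor one. Let \(f = (f_1, \dots, f_r)\) define the cone \(Z \subseteq \CC^N\), with Milnor number \(\mu > 0\) at the origin. As usual, the embedding is minimal, so the \(f_i\) have no linear terms. Set
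\[
a = \sum_i d_i - \sum_j w_j.
\]
The singularity is rational if and only if \(a < 0\), see \cite{Fle81}. Cohomology is taken with complex coefficients.

\medskip

Let \(e_1, \dots, e_r\) be the standard basis of \(P^r\), and give \(h e_i\) the \emph{weight} \(\deg h - d_i\). Fix a graded subspace \(T \subseteq P^r\) that maps isomorphically onto
\[
T^1_Z = P^r \big/ \big( (f) P^r + \textstyle\sum_j P \, \partial f / \partial x_j \big).
\]
By \cite{Gre80}, \(\dim T = \mu\). For \(G \in P^r\), with components \(G_m\) of weight \(m\), we write \(g = f + G\) and \(Z_G = \{ g = 0 \}\). The family \((Z_G)_{G \in T}\) is the semiuniversal deformation of \((Z, 0)\). Its \(\mu\)-constant stratum \(\Sigma\) is the germ of the set of \(G \in T\) such that \(Z_G\) has a point near the origin with Milnor number \(\mu\).

\medskip

The Euler field \(\theta = \sum_j w_j x_j \partial_{x_j}\) satisfies
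\begin{equation} \label{eq:euler}
\theta(g) = \diag(d_1, \dots, d_r)\, g + \sum_m m G_m.
\end{equation}
The group \(\CC^*\) acts by \(\lambda \cdot x = (\lambda^{w_j} x_j)_j\) and \(\lambda \cdot G = \sum_m \lambda^{-m} G_m\), so that \(\lambda \cdot Z_G = Z_{\lambda \cdot G}\). Let \(S\) be the unit sphere of \(\CC^N\). Since \(Z\) is smooth along \(S\) and transverse to it, \(Z_G\) is smooth along \(\lambda \cdot S\) and transverse to it whenever \(\lambda^{-1} \cdot G\) is small.

\begin{lemma} \label{lemma:easy}
The germ of \(T_{\geq 0}\) is contained in \(\Sigma\).
\end{lemma}
\begin{proof}
If \(G \in T_{\geq 0}\) is small, so is \(\lambda^{-1} \cdot G\) for all \(0 < \lambda \leq 1\). Hence the part of \(Z_G\) in the unit ball is contractible and smooth outside the origin. The Milnor fibers of \((Z_G, 0)\) and \((Z, 0)\) therefore have the same Euler characteristic.
\end{proof}

\section{Deformations of negative weight} \label{sec:negative}

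We recall some standard facts, see \cite{Pin74, Loo84}. Let \(W \subseteq P^r\) be the span of the homogeneous vectors of negative weight. It has finite dimension and contains \(T_{<0}\) and the \(e_i\). For \(G \in W\), the variety \(Z_G\) is transverse to \(\lambda \cdot S\) for all large \(\lambda\), locally uniformly in \(G\). So the family over \(W\) is topologically trivial near infinity, its fibers have isolated singularities, and its smooth fibers have the homotopy type of the Milnor fiber of \((Z, 0)\). If \(Z_{G'}\) is a smooth fiber near \(Z_G\), the vanishing cycle sequence reads
\begin{equation} \label{eq:vanishing}
0 \longrightarrow H^n(Z_G) \longrightarrow H^n(Z_{G'}) \longrightarrow \bigoplus_{x} H^n(M_x) \longrightarrow 0,
\end{equation}
where \(M_x\) is the Milnor fiber at the singular point \(x \in Z_G\). In particular, the Milnor numbers of \(Z_G\) add up to at most \(\mu\), with equality if and only if \(H^n(Z_G) = 0\).

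\medskip

The ring \(R = P/(g)\) has a filtration \(R_{\leq j}\) by degree, with associated graded ring \(P/(f)\). Both rings are normal domains, since \(n \geq 2\). Let \(\overline{Z}_G\) be the closure of \(Z_G\) in \(\PP(w_1, \dots, w_N, 1)\). The divisor \(D\) at infinity is irreducible, \(\QQ\)-Cartier and ample, and it does not depend on \(G\). Near \(D\), the pair \((\overline{Z}_G, D)\) is locally a finite quotient of a smooth pair, hence log canonical. For the Gelfand-Leray form \(\omega = \dd x / \dd g_1 \wedge \dots \wedge \dd g_r\) and \(h \in R\), one has
\begin{equation} \label{eq:divisor}
\dv \omega = (a - 1) D, \qquad \ord_D h = - \deg h.
\end{equation}

By induction on \(m\), every \(K \in P^r\) whose components have weight at most \(m\) can be written as
\begin{equation} \label{eq:division}
K = K_T + \xi(g) + B g,
\end{equation}
where \(K_T \in T\), and the vector field \(\xi\) and the endomorphism \(B\) of \(P^r\) raise weights by at most \(m\). Indeed, this holds with \(f\) in place of \(g\), and the error has smaller weight.

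\begin{lemma} \label{lemma:trivial}
If \(G \in T_{<0}\) and \(Z_G \simeq Z\) as affine varieties, then \(G = 0\).
\end{lemma}
\begin{proof}
The map \(T \longrightarrow T^1_{Z_G}\) is surjective by \eqref{eq:division}. It is bijective since both spaces have the same dimension. By \eqref{eq:euler}, its kernel contains \(\sum_m m G_m\).
\end{proof}

\section{Logarithmic forms} \label{sec:log}

In this section and the next one, \(G \in W\) satisfies \(H^n(Z_G) = 0\). Fix a projective log resolution \(\pi : Y \longrightarrow \overline{Z}_G\) that is an isomorphism over the smooth part of \(Z_G\). Let \(E_0\) and \(E_\infty\) be the reduced preimages of the singular set of \(Z_G\) and of \(D\), and let \(E = E_0 + E_\infty\). If \(\Gamma\) is a prime divisor over \(Z_G\) and \(c \in \QQ_{>0}\), the log discrepancy of the valuation \(v = c \ord_\Gamma\) is \(A(v) = c \, (1 + \ord_\Gamma \omega)\).

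\medskip

We will use the following form of the Akizuki-Nakano theorem, see \cite[\S 6]{EV92} and \cite{AMPW23}. If \(Y'\) is smooth and projective of dimension \(n\), \(E'\) is a reduced simple normal crossing divisor, and \(L'\) is an ample \(\QQ\)-divisor supported on \(E'\), then
\begin{equation} \label{eq:AN}
H^q\big(Y', \Omega^p_{Y'}(\log E')(-\lceil L' \rceil)\big) = 0, \quad \text{for} \quad p + q < n.
\end{equation}
The way we apply it is modeled on the non-vanishing lemma of Deligne and Mostow \cite[2.14]{DM86} for forms on a curve.

\begin{proposition} \label{prop:bound}
If \(a = 0\), some component of \(E_0\) has log discrepancy at most zero. If \(a > 0\), let \(v_1, \dots, v_l\) be the valuations given by the components of \(E_0\) with negative log discrepancy, scaled so that \(A(v_i) = -a\). Then \(l \geq 1\), and
\[
\min_i v_i(h) \leq \deg h, \quad \text{for every non-zero} \quad h \in R.
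\]
\end{proposition}
\begin{proof}
Let \(a = 0\) and assume that all log discrepancies along \(E_0\) are positive. Then \(\omega\) is holomorphic on \(Y \setminus E_\infty\) with logarithmic poles along \(E_\infty\), so its class in \(F^n H^n(Y \setminus E_\infty)\) is non-zero. This contradicts the exact sequence \(H^n(Z_G) \to H^n(Y \setminus E_\infty) \to H^n(E_0)\), because \(F^n H^n(E_0) = 0\) for dimension reasons.

\medskip

Let \(a > 0\) and assume that the statement fails. Then there are a non-zero \(h \in R\) and \(m \in \QQ_{>0}\) with \(\deg h < m a \leq v_i(h)\) for all \(i\); if \(l = 0\), take \(h = 1\). Consider
\[
L = a \, \pi^* D + \sum_{\Gamma \subseteq E_0} \min \{ A(\ord_\Gamma), 0 \} \, \Gamma.
\]
One has \(L + \frac{1}{m} \dv h \geq (a - \frac{1}{m} \deg h) \, \pi^* D\), so \(L\) is big. By \eqref{eq:divisor} and log canonicity along \(D\), one also has \(\dv \omega + E \geq L\). Thus \(\omega\) is a section of the last term of the de Rham complex
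\[
C^\bullet = \Omega^\bullet_Y(\log E)(-\lceil L \rceil).
\]
The coefficients of \(L\) are positive along \(E_\infty\) and non-positive along \(E_0\), and these two divisors are disjoint. By \cite[\S 2]{EV92} and Lefschetz duality,
\[
\mathbb{H}^n(Y, C^\bullet) \simeq H^n(Y \setminus E_0, E_\infty) \simeq H_n(Y \setminus E_\infty, E_0) \simeq H_n(Z_G) = 0.
\]

By Kodaira's lemma, there are a smooth projective modification \(\varphi : Y' \longrightarrow Y\) and an ample \(\QQ\)-divisor \(L' \leq \varphi^* L\) such that \(\varphi^{-1}(E)\) and the support of \(L'\) lie in a reduced simple normal crossing divisor \(E'\). Pull-back maps \(C^\bullet\) to \(C'^\bullet = \Omega^\bullet_{Y'}(\log E')(-\lceil L' \rceil)\). Hence \(\varphi^* \omega\) has class zero in \(\mathbb{H}^n(Y', C'^\bullet)\). But \(H^0(Y', C'^n) \longrightarrow \mathbb{H}^n(Y', C'^\bullet)\) is injective by \eqref{eq:AN}, a contradiction.
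\end{proof}

\section{Non-rational singularities} \label{sec:nonrational}

We now lift homogeneous functions on \(Z\) to functions on \(Z_G\) of high order at the singular points. The technique comes from the proof of the invariance of plurigenera \cite{Siu98}; compare also \cite{Ish86}.

\medskip

Fix a positive integer \(M > a\) divisible by all the \(w_j\). Let \(\mathfrak{c} \subseteq R\) be the ideal generated by a subspace of \(R_{\leq M}\) that surjects onto \(R_{\leq M} / R_{<M}\). This subspace is a linear system in \(|MD|\) without base points on \(D\), so \(\mathfrak{c}\) has finite colength. For \(0 \neq h \in R\) and \(\lambda, \epsilon \in \QQ_{\geq 0}\), consider the multiplier ideal
\[
\cJ = \{ u \in R \mid v(u) + A(v) > \lambda v(\mathfrak{c}) + \epsilon v(h) \ \text{for all divisorial} \ v \ \text{over} \ Z_G \}.
\]
It has finite colength if \(\epsilon\) is smaller than a positive constant depending only on \(h\), and we assume this.

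\begin{lemma} \label{lemma:lifting}
For every integer \(j > a + \lambda M + \epsilon \deg h\), one has \(R = R_{<j} + \cJ\).
\end{lemma}
\begin{proof}
Take a log resolution \(\psi : Y'' \longrightarrow \overline{Z}_G\) of \(D\), \(\mathfrak{c}\) and \(h\), where \(\mathfrak{c}\) is extended by the unit ideal along \(D\). Write \(\mathfrak{c} \, \cO_{Y''} = \cO_{Y''}(-C)\) and \(H = \dv h + (\deg h) \psi^* D\). Since \(M \psi^* D - C\) is base point free, the divisor
\[
L = (j - a) \psi^* D - \lambda C - \epsilon H
\]
is nef and big. By Kawamata-Viehweg vanishing, \(\mathscr{F} = \psi_* \cO_{Y''}(K_{Y''} + \lceil L \rceil)\) satisfies \(H^1(\mathscr{F}) = 0\). On \(Z_G\), it equals \(\cJ \omega\). Let \(\mathscr{F}'\) be the sheaf that equals \(\cO \omega\) on \(Z_G\) and \(\mathscr{F}\) near \(D\). Then \(H^0(\mathscr{F}') \longrightarrow R / \cJ\) is surjective, and \(H^0(\mathscr{F}') \subseteq R_{<j} \, \omega\) by \eqref{eq:divisor}.
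\end{proof}

\begin{proposition} \label{prop:nonrational}
If \(a \geq 0\), \(G \in W\) and \(H^n(Z_G) = 0\), then \(Z_G \simeq Z\).
\end{proposition}
\begin{proof}
We use the valuations from Proposition~\ref{prop:bound}. If \(a > 0\), let \(\nu = \min_i v_i\). If \(a = 0\), let \(\nu\) be a divisorial valuation centered at a singular point, with \(A(\nu) \leq 0\). Write \(\mathfrak{b}_c = \{ u \in R \mid \nu(u) \geq c \}\), and let \(\rho \geq 0\) be the largest number such that
\[
R_{\leq M} \subseteq R_{<M} + \mathfrak{b}_{\rho M}.
\]
It exists because \(\nu\) takes finitely many values on \(R_{\leq M}\). Let \(\mathfrak{c}\) be generated by \(R_{\leq M} \cap \mathfrak{b}_{\rho M}\). By Lemma~\ref{lemma:lifting},
\begin{equation} \label{eq:lift}
R = R_{<j} + \{ u \mid \nu(u) > a + \lambda \rho M + \epsilon \nu(h) \}, \quad \text{if} \quad j > a + \lambda M + \epsilon \deg h.
\end{equation}

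We claim that we may assume \(\rho \geq 1\) and \(\nu \leq \deg\) on \(R \setminus \{0\}\). If \(a > 0\), the second inequality is Proposition~\ref{prop:bound}. Apply \eqref{eq:lift} with \(j = M\), \(\epsilon = 0\) and \(\lambda M\) increasing to \(M - a\). This gives \(\rho M \geq a + \rho (M - a)\), that is, \(\rho \geq 1\).

If \(a = 0\), then \(\rho > 0\), as one sees by subtracting constants. Rescale \(\nu\) so that \(\rho = 1\). Suppose that \(\nu(h) > \deg h\) for some \(h \neq 0\). For small \(\epsilon > 0\), choose \(\lambda\) with
\[
\lambda M + \epsilon \deg h < M < \lambda M + \epsilon \nu(h).
\]
Then \eqref{eq:lift} with \(j = M\) gives \(\rho > 1\), a contradiction. This proves the claim.

\medskip

For an integer \(j > a\), apply \eqref{eq:lift} with \(\epsilon = 0\) and \(\lambda M\) slightly smaller than \(j - a\). Since \(\nu\) has discrete values and \(\nu \leq \deg\), we get \(R = R_{<j} \oplus \mathfrak{b}_j\). Hence \(R_j = R_{\leq j} \cap \mathfrak{b}_j\) maps isomorphically onto \((P/(f))_j\). Moreover, \(R_i R_j \subseteq R_{i+j}\). We obtain an isomorphism of algebras
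\[
\CC \oplus \bigoplus_{j > a} R_j \simeq \CC \oplus \bigoplus_{j > a} (P/(f))_j.
\]
These subalgebras have finite codimension in the normal domains \(R\) and \(P/(f)\), which are therefore their normalizations. So \(R \simeq P/(f)\).
\end{proof}

\section{The Gauss-Manin connection} \label{sec:GM}

Over the set of \(G \in W\) with \(Z_G\) smooth, the spaces \(H^n(Z_G)\) form a flat bundle \(\cH\), which underlies an admissible variation of mixed Hodge structure \cite{SZ85}. Its weights are \(n\) and \(n + 1\). The part \(\cV\) of weight \(n\) is polarized. The quotient \(\cH / \cV\) is constant, since it embeds in \(H^{n-1}(D)(-1)\). We index the Hodge filtration increasingly:
\[
\cH_q = F^{n-q} \cH, \qquad \cV_q = F^{n-q} \cV.
\]
The classes \([h \omega] = \Res(h \, \dd x / g_1 \cdots g_r)\), \(h \in P\), span each fiber of \(\cH\). For \(\gamma \in \ZZ_{\geq 0}^r\), write \(\nabla^\gamma = \nabla_{e_1}^{\gamma_1} \cdots \nabla_{e_r}^{\gamma_r}\). The next lemma is a version of Griffiths' description of the Hodge filtration by pole order, cf.\ \cite{Dim95}.

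\begin{lemma} \label{lemma:hodge}
For \(0 \leq q \leq n - 1\), each fiber of \(\cH_q\) is spanned by the classes \(\nabla^\gamma [h \omega]\) with \(|\gamma| \leq q\) and \(\deg h \leq a + \sum_i \gamma_i d_i\).
\end{lemma}
\begin{proof}
Regard \(\PP = \PP(w_1, \dots, w_N, 1)\) as a smooth stack. Then \(\overline{Z}_G\) is smooth and transverse to the hyperplane at infinity \(\PP_\infty\). Let \(O_i\) be the subsheaf of the local cohomology sheaf \(\mathcal{H}^r_{\overline{Z}_G}(\cO_\PP)\) killed by the \((i+1)\)-th power of the ideal of \(\overline{Z}_G\). The complex
\[
\Omega_\PP^{N-q}(\log \PP_\infty) \otimes O_0 \longrightarrow \cdots \longrightarrow \Omega_\PP^{N}(\log \PP_\infty) \otimes O_q
\]
is quasi-isomorphic, up to a shift, to \(\Omega^{\geq n-q}_{\overline{Z}_G}(\log D)\). Since \(\Omega^1_\PP(\log \PP_\infty) \simeq \bigoplus_j \cO_\PP(-w_j)\), its terms are successive extensions of sheaves \(\cO_{\overline{Z}_G}(j)\). These have no cohomology in degrees \(1, \dots, n - 1\). Hence \(F^{n-q} H^n(Z_G)\) is the image of the global sections of the last term. Those are spanned by the classes of \(h \, \dd x / g_1^{\gamma_1 + 1} \cdots g_r^{\gamma_r + 1}\), with \(h\) and \(\gamma\) as in the statement.
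\end{proof}

For \(K \in P^r\), define
\[
\kappa(K) = - \Res \Big( \sum_i \frac{K_i}{g_i} \, \frac{\dd x}{g_1 \cdots g_r} \Big) \in H^n(Z_G).
\]
If \(K \in W\), then \(\kappa(K) = \nabla_K [\omega]\). The following property of the period map goes back to Looijenga \cite[Ch.~9]{Loo84}.

\begin{lemma} \label{lemma:period}
If \(a < 0\), \(G \in W\) and \(Z_G\) is smooth, then \(\kappa : T \longrightarrow H^n(Z_G)\) is bijective.
\end{lemma}
\begin{proof}
Both spaces have dimension \(\mu\). So it suffices to show that \([h \omega] \in \kappa(T)\) for every homogeneous \(h\), and we use induction on \(\deg h\). For a vector field \(\xi = \sum_j \xi_j \partial_{x_j}\) and a matrix \(B\), one has
\[
\kappa(\xi(g)) = - \Big[ \sum_j \frac{\partial \xi_j}{\partial x_j} \, \omega \Big], \qquad \kappa(B g) = - [(\tr B) \, \omega].
\]
Multiplying \eqref{eq:euler} by \(h\) therefore gives \((\deg h - a) [h \omega] = - \kappa(K)\), where \(K = h \sum_m m G_m\) has weights smaller than \(\deg h\). By \eqref{eq:division}, \(\kappa(K)\) differs from an element of \(\kappa(T)\) by a class \([h' \omega]\) with \(\deg h' < \deg h\). Since \(\deg h - a > 0\), the lemma follows.
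\end{proof}

\section{Restriction to a line} \label{sec:line}

In this section and the next one, we assume that \(a < 0\) and that condition (ii) of Theorem~\ref{thm:main} holds. Set
\[
d = d_r, \qquad \beta = -a/d > 0, \qquad k = \lceil \beta \rceil.
\]
Fix \(G \in W\) and let \(X = \{ g_1 = \dots = g_{r-1} = 0 \}\). The fibers of \(g_r : X \longrightarrow \CC\) are the varieties \(X_t = Z_{G - t e_r}\). For \(t = s^{-d}\), the action of \(s\) identifies \(X_t\) with \(Z_{s \cdot G - e_r}\), and it identifies \(\omega\) with \(t^\beta\) times the Gelfand-Leray form of the latter. As \(s \to 0\), this variety tends to \(Z_{-e_r}\), which is smooth by (ii). Thus \(X_t\) is smooth for \(t\) outside a finite set \(\Delta\). From now on, \(\cH\) and \(\cV\) denote the restrictions to this line. In the coordinate \(s\), they extend as variations across \(t = \infty\).

\medskip

We have \(k \leq n - 1\). Otherwise Lemma~\ref{lemma:hodge} would give \(F^1 \cH = 0\), and then \(\cH = 0\) by Hodge symmetry. The same lemma now shows that
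\begin{equation} \label{eq:level}
\cH_{k-1} = 0, \qquad \partial_t^k [\omega] \in \cH_k.
\end{equation}

Let \(\sigma\) be a rational section of \(\cH\). Its \emph{order} \(\ord_p \sigma\) at \(p \in \CC\) is the least exponent \(\alpha\) in the expansions of its periods in the functions \((t - p)^\alpha \log^i (t - p)\). Its \emph{degree} \(\deg \sigma\) is the largest exponent of \(t\) in the expansions at infinity. On subquotients and duals we use the induced filtrations. Recall that the Hodge and weight filtrations extend to subbundles of Deligne's lattices, and that the leading terms of the sections of \(\cH_q\) with order in \((-1, 0]\) give the limit Hodge filtration \cite{Sch73, SZ85}.

\medskip

The following lemma expresses the negativity of the kernel of the Higgs field, see \cite{Zuo00}.

\begin{lemma} \label{lemma:negative}
Let \(\sigma\) be a rational section of \(\Gr_F^i \cH\), or of \(\Gr_F^i \cV^*\), that is killed by the Higgs field. If \(\deg \sigma < \sum_{p \in \CC} \ord_p \sigma\), then \(\sigma = 0\).
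\end{lemma}
\begin{proof}
In the first case, the image of \(\sigma\) in the trivial bundle \(\Gr_F^i(\cH / \cV)\) satisfies the same inequality, so it is zero. Hence we may assume that the variation is pure and polarized. By Griffiths' curvature formula, \(\log \| \sigma \|\) is subharmonic for the Hodge metric. By Schmid's norm estimates, \(\log \| \sigma \| - \sum_p (\ord_p \sigma) \log |t - p|\) extends to a subharmonic function on \(\CC\) that tends to \(-\infty\) at infinity. This is impossible unless \(\sigma = 0\).
\end{proof}

\begin{lemma} \label{lemma:degree}
Let \(\sigma\) be a non-zero rational section of \(\cH_k\) with \(\ord_p \sigma > -1\) for all \(p \in \CC\). Then \(\deg \sigma \geq \beta - k\).
\end{lemma}
\begin{proof}
The leading coefficient of \(\sigma\) at infinity is a monodromy eigenvector in \(F^{n-k} H^n(Z_{-e_r})\). Neither this space nor its monodromy depends on \(G\). For \(G = 0\) and homogeneous \(h\), the generator \(\nabla^\gamma [h \omega]\) from Lemma~\ref{lemma:hodge} is \(t^b\) times a flat section, where
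\[
b = \frac{1}{d} \Big( \deg h - a - \sum_i \gamma_i d_i \Big) \in [\beta - k, 0].
\]
Thus \(\deg \sigma \in [\beta - k, 0] + \ZZ\), and it remains to exclude \(\deg \sigma \leq -1\).

\medskip

In that case, the image of \(\sigma\) in \(\cH / \cV\) is a polynomial of negative degree, so \(\sigma\) is a section of \(\cV_k\). Since \(\cV_{k-1} = 0\), the form \(\sigma \, \dd t\) is a global section of the lowest Hodge piece of the direct image on \(\PP^1\) of the Hodge module \(\IC(\cV)\) on \(\CC\). By strictness \cite{Zuc79, Sai90}, it gives a non-zero class in \(F^{n+1-k} \mathbb{H}^0(\CC, \IC(\cV))\). We show that this space is zero.

\medskip

First, \(F^{n+1-k} H^{n+1}(X) = 0\). This is clear if \(r = 1\). If \(r > 1\), then \(X\) is a deformation of negative weight of an ICIS whose invariant \(a\) equals \(a - d\). Since \(a - d + kd < 0\), Lemma~\ref{lemma:hodge} gives the vanishing for the smooth deformations. By \eqref{eq:vanishing}, \(H^{n+1}(X)\) embeds in their limit mixed Hodge structure.

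Next, let \(\cG\) be the zeroth perverse cohomology of the direct image of \(\QQ_X^H[n+1]\) by \(g_r\). It is a mixed Hodge module extending \(\cH\), and \(\IC(\cV)\) is a quotient of a submodule \(\cG' \subseteq \cG\). A perverse sheaf on \(\CC\) has cohomology only in degrees \(-1\) and \(0\). Since \(g_r\) is affine, it follows that \(\mathbb{H}^0(\cG) = H^{n+1}(X)\). It also follows that \(\mathbb{H}^0(\cG')\) surjects onto \(\mathbb{H}^0(\IC(\cV))\). In the exact sequence
\[
\mathbb{H}^{-1}(\cG / \cG') \longrightarrow \mathbb{H}^0(\cG') \longrightarrow H^{n+1}(X),
\]
the first term embeds in a quotient of a general fiber of \(\cH\). By \eqref{eq:level}, \(F^{n+1-k}\) vanishes on it. Hence \(F^{n+1-k}\) vanishes on the middle term, as required.
\end{proof}

The next lemma is the form of the semicontinuity of the spectrum that we need, cf.\ \cite{Ste85, ES98}.

\begin{lemma} \label{lemma:semicontinuity}
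If \(\cH_k\) has a local section of order \(b \in (-1, 0)\) at a point \(p \in \CC\), then \(b \geq \beta - k\).
\end{lemma}
\begin{proof}
Since \(b \notin \ZZ\) and \(\cH / \cV\) is constant, \(\cV_k\) also has such a section. Let \(\mathscr{E}\) be the vector bundle on \(\PP^1\) formed by the sections of \(\cV_k\) with order \(> b\) at \(p\), order \(> -1\) at the other finite points, and degree \(\leq b\). By Serre duality, \(H^1(\mathscr{E})\) is dual to the space of sections of \(\cV_k^*\) with order \(\geq -1 - b\) at \(p\), order \(\geq 0\) at the other finite points, and degree \(< -1 - b\). The bundle \(\cV_k^*\) is the last graded piece of \(\cV^*\), so the Higgs field vanishes on it. By Lemma~\ref{lemma:negative}, \(H^1(\mathscr{E}) = 0\).

Therefore \(\cV_k\) has a rational section of order \(b\) at \(p\), order \(> -1\) elsewhere, and degree \(\leq b\). Lemma~\ref{lemma:degree} gives the result.
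\end{proof}

\section{Rational singularities} \label{sec:rational}

We keep the assumptions of Section~\ref{sec:line}. For \(p \in \Delta\), let \(\Phi_p = \bigoplus_x H^n(M_x)\), where \(x\) runs over the singular points of \(X_p\). We view \(\Phi_p\) both as a flat bundle on a punctured disc and as a mixed Hodge structure. The proof of the next lemma follows Varchenko \cite{Var81} and Scherk and Steenbrink \cite{SS85}.

\begin{lemma} \label{lemma:orders}
Let \(p \in \Delta\). Then \(\ord_p \partial_t^k [\omega] > -1\), and the image of \([\omega]\) in \(\Phi_p\) has order at least \(\beta\).
\end{lemma}
\begin{proof}
We may assume that \(p = 0\). Let \(Q\) be a general polynomial whose degree is at least \(-a\) and divisible by all the \(w_j\). For general small \(\epsilon\), the closure of \(\{ 1 + \epsilon Q = 0 \}\) avoids the singular points of \(X_0\) and is transverse to \(\overline{X}_0\) and to \(D\). The groups \(H^n(X_t \setminus \{ 1 + \epsilon Q = 0 \})\) form an admissible variation \(\cH'\) on a punctured disc. The form \(\omega / (1 + \epsilon Q)\) is logarithmic, so its class \(\eta\) is a section of \(F^n \cH'\). The limits of \(\cH'\) and \(\cH\) map to \(\Phi_0\) by morphisms of mixed Hodge structures that commute with the monodromy. By the vanishing cycle sequences, the monodromy is trivial on the kernel of the first map, and the second map is surjective.

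\medskip

Since \(a - d < 0\), the variety \(X\) has rational singularities by \cite{Elk78}. So \(\dd g_r \wedge \omega\) is holomorphic on a log resolution of \((X, X_0)\). On this resolution, \(t \omega\) is a relative logarithmic form vanishing along the reduced special fiber. It follows that \(\ord_0 \eta > -1\). This is Malgrange's bound, in the form for rational total spaces given in \cite[\S 14]{Bla25}.

\medskip

Write \(\eta = \sum_{\alpha > -1} \eta_\alpha\), where \(t \partial_t - \alpha\) acts nilpotently on \(\eta_\alpha\). Let \(c \leq \infty\) be the order of the image of \(\eta\) in \(\Phi_0\). A non-zero term \(\eta_\alpha\) with \(\alpha < c\) lies in the kernel above. Hence \(\alpha \in \ZZ_{\geq 0}\), and \(\eta_\alpha\) is \(t^\alpha\) times a flat section.

Suppose that \(c < \beta\), and let \(j = \lceil c \rceil \leq k\). The operator \(\partial_t^j\) kills the terms with \(\alpha < c\), and it is injective on the terms with exponent \(c\). So \(\partial_t^j \eta\) has order \(c - j \in (-1, 0]\), and its leading term has non-zero image in \(\Phi_0\). By Griffiths transversality, this image lies in \(F^{n-j} \Phi_0\). By strictness it lifts to the limit of \(\cH_j\), so \(\cH_j\) has a local section of order \(c - j\). Now \eqref{eq:level} forces \(j = k\), and Lemma~\ref{lemma:semicontinuity} gives \(c \geq \beta\), a contradiction. Therefore \(c \geq \beta > k - 1\), which also implies \(\ord_0 \partial_t^k \eta > -1\).

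\medskip

Finally, all the cycles of \(X_t\), for \(t\) near \(0\), can be taken in a fixed large ball. The periods of \(\omega / (1 + \epsilon Q)\) over them, and the coefficients of their expansions, are holomorphic in \(\epsilon\) near \(0\). Both estimates assert the vanishing of certain coefficients, so they remain true at \(\epsilon = 0\).
\end{proof}

\begin{proposition} \label{prop:homogeneous}
If \(H^n(Z_G) = 0\), then \(t \partial_t [\omega] = \beta [\omega]\) in \(\cH\).
\end{proposition}
\begin{proof}
Write \(\omega_j = \partial_t^j [\omega]\). By \eqref{eq:vanishing}, the map \(\cH \longrightarrow \Phi_0\) is an isomorphism near \(t = 0\). Lemma~\ref{lemma:orders} then gives
\begin{equation} \label{eq:orders}
\ord_0 \omega_j \geq \beta - j, \qquad \ord_p \omega_j \geq 0, \qquad \text{for} \quad p \neq 0, \quad 0 \leq j < k,
\end{equation}
as well as \(\ord_p \omega_k > -1\) for all \(p\).

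At infinity, \([\omega] = t^\beta (e + O(s))\), where \(e\) is the class of the Gelfand-Leray form of \(Z_{-e_r}\). This class lies in \(F^{n-k}\). Indeed, for \(G = 0\) one has \(\omega_k = \beta (\beta - 1) \cdots (\beta - k + 1) \, t^{-k} [\omega]\), the constant is non-zero, and \eqref{eq:level} applies. So the image of \(\omega_j\) in \(\cH / \cH_k\) has degree smaller than \(\beta - j\).

\medskip

We show by descending induction that \(\omega_j \in \cH_k\) for \(0 \leq j \leq k\). The case \(j = k\) is \eqref{eq:level}. Let \(j < k\) and assume that \(\omega_{j+1} \in \cH_k\). If \(\omega_j \notin \cH_k\), let \(q > k\) be minimal with \(\omega_j \in \cH_q\). The image of \(\omega_j\) in \(\cH_q / \cH_{q-1}\) is non-zero and has degree smaller than \(\beta - j\). It is killed by the Higgs field, since \(\partial_t \omega_j \in \cH_q\). Together with \eqref{eq:orders}, this contradicts Lemma~\ref{lemma:negative}.

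\medskip

It follows that \(\sigma = t^{-k} (t \omega_1 - \beta \omega_0)\) is a section of \(\cH_k\). Its order is at least \(\beta - k > -1\) at the origin, and greater than \(-1\) at the other finite points. Its degree is smaller than \(\beta - k\). By Lemma~\ref{lemma:degree}, \(\sigma = 0\).
\end{proof}

\section{The \texorpdfstring{\(\mu\)}{mu}-constant stratum} \label{sec:stratum}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let \(G \in T_{<0}\) satisfy \(H^n(Z_G) = 0\). If \(a \geq 0\), then \(G = 0\) by Proposition~\ref{prop:nonrational} and Lemma~\ref{lemma:trivial}.

If \(a < 0\), then (ii) holds. Suppose that \(G \neq 0\), and let \(m > 0\) be minimal with \(G_{-m} \neq 0\). Since \(s \cdot G = s^m G_{-m} + O(s^{m+1})\), in a flat frame at infinity we have
\[
[\omega] = t^\beta \big( e + s^m \kappa(G_{-m}) + O(s^{m+1}) \big),
\]
where \(\kappa\) is computed on the smooth fiber \(Z_{-e_r}\). By Proposition~\ref{prop:homogeneous}, \(t^{-\beta} [\omega]\) is flat. So \(\kappa(G_{-m}) = 0\), contradicting Lemma~\ref{lemma:period}.
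\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:easy}, we only have to show that \(\Sigma \subseteq T_{\geq 0}\). Otherwise there is a sequence \((x^i, G^i) \to (0, 0)\) in \(\CC^N \times T\) with \(G^i_{<0} \neq 0\) and \(\mu(Z_{G^i}, x^i) = \mu\). The group \(\CC^*\) acts with positive exponents on \(\CC^N \times T_{<0}\), and with non-positive exponents on \(T_{\geq 0}\). Choose real numbers \(\lambda_i \to \infty\) such that \(\lambda_i \cdot (x^i, G^i_{<0})\) has norm one. Then \(\lambda_i \cdot G^i_{\geq 0} \to 0\), and a subsequence of \(\lambda_i \cdot (x^i, G^i)\) converges to a non-zero point \((x, G) \in \CC^N \times T_{<0}\).

By semicontinuity, \(\mu(Z_G, x) \geq \mu\). Since \(Z\) is smooth outside the origin, \(G \neq 0\). But \eqref{eq:vanishing} gives \(H^n(Z_G) = 0\), which contradicts Theorem~\ref{thm:global}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
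A rational Gorenstein surface singularity is a hypersurface, and (ii) is empty for \(r = 1\). So Theorem~\ref{thm:main} applies whenever \(n = 2\).

If all the degrees are equal, the discriminant of \(f : \CC^N \longrightarrow \CC^r\) is a proper subcone of \(\CC^r\). After a general linear change of the equations, it meets the last axis only at the origin. Then (ii) holds.

In both cases, a \(\mu\)-constant deformation over a reduced base is induced from the family over \(T_{\geq 0}\). Deformations of non-negative weight of a weighted homogeneous ICIS are topologically trivial by \cite{Dam88}.
\end{proof}

\begin{remark} \label{rmk:open}
For curves, the last step in the proof of Proposition~\ref{prop:nonrational} fails, because \(R\) is not normal. In the rational case, condition (ii) guarantees that the line of Section~\ref{sec:line} is not contained in the discriminant, and Lemma~\ref{lemma:period} needs a smooth fiber. A case that remains open is the singularity in \(\CC^N\), \(N \geq 6\), defined by a quadratic form of rank \(N - 1\) and a general cubic form. We know no counterexample in either situation.
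\end{remark}

\end{document}
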